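\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Double zeros and all positive weight functions of the\\[1mm]
Askey-Wilson polynomials for $q$ a root of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Askey-Wilson polynomials (AWP) with four complex parameters for $q$ a primitive $N$th root of unity. The finite orthogonality relation of Spiridonov and Zhedanov is extended to the case when the $N$th polynomial has double zeros. For $N\ge4$ we find all parameters for which the weight function is positive. Up to permutations they fill eight polytopes, whose shape depends neither on $N$ nor on the choice of the root. Every positive limit of the AWP lies in the closure of this family. The positivity problem is also solved for the associated AWP with $N\ge5$, and a necessary and sufficient criterion is given for the $q$-Racah polynomials with $|q|=1$.
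\end{abstract}

\section{Introduction}

Let monic polynomials be generated by the recurrence relation
\begin{equation}
P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x)=xP_n(x),\qquad P_0=1,\quad P_1=x-b_0,
\label{rec}
\end{equation}
with complex coefficients, and suppose that $u_1\cdots u_{N-1}\ne0$. Denote by $\cL$ the linear functional with $\cL(1)=1$ which vanishes on $P_1,\dots,P_{N-1}$ and on all multiples of $P_N$. Then
\begin{equation}
\cL(P_nP_m)=h_n\delta_{nm},\qquad h_n=u_1\cdots u_n,\qquad 0\le n,m<N.
\label{ort}
\end{equation}
If the zeros $x_s$ of $P_N$ are simple, one has
\begin{equation}
\cL(f)=\sum_{s=0}^{N-1}w_sf(x_s),\qquad w_s=\frac{h_{N-1}}{P_{N-1}(x_s)P_N'(x_s)}.
\label{ws}
\end{equation}
The functional $\cL$ is given by a positive measure on $N$ real points exactly when $b_0,\dots,b_{N-1}$ are real and $u_1,\dots,u_{N-1}>0$ \cite{Chi}. We then call the system {\it positive}.

The Askey-Wilson polynomials (AWP) \cite{AW} correspond to
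\begin{equation}
u_n=\xi_n\eta_{n-1},\qquad b_n=a+a^{-1}-\xi_n-\eta_n,
\label{aw}
\end{equation}
where $g=abcd$ and
\begin{align*}
\xi_n&=\frac{a(1-q^n)(1-bcq^{n-1})(1-bdq^{n-1})(1-cdq^{n-1})}{(1-gq^{2n-2})(1-gq^{2n-1})},\\
\eta_n&=\frac{(1-abq^n)(1-acq^n)(1-adq^n)(1-gq^{n-1})}{a(1-gq^{2n-1})(1-gq^{2n})}.
\end{align*}
The coefficients $u_n,b_n$ are symmetric in the parameters, which we also denote by $a_1,\dots,a_4$, and they stay finite when a parameter vanishes. We put $\xi_0=0$ and cancel the factor $1-g/q$ in $\eta_0$. Then $P_0,\dots,P_m$ are defined if $gq^l\ne1$ for $0\le l\le2m-2$. Write $x=x(t)=t+t^{-1}$ and
\[
\Phi(t)=\prod_{\nu=1}^4(1-a_\nu t),\qquad A(t)=\frac{\Phi(t)}{(1-t^2)(1-qt^2)},
\]
\[
\cD f=A(t)\,[f(x(qt))-f(x)]+A(1/t)\,[f(x(t/q))-f(x)].
\]
The difference equation
\begin{equation}
\cD P_n=\lambda_nP_n,\qquad\lambda_n=(q^{-n}-1)(1-gq^{n-1}),
\label{diff}
\end{equation}
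is proved in \cite{AW}. By continuity it holds whenever $P_n$ is defined.

Let $q=\exp(2\pi iM/N)$, $(M,N)=1$, $N\ge2$, and assume that
\begin{equation}
g^N\ne1,\qquad(a_\nu a_{\nu'})^N\ne1\quad(\nu\ne\nu').
\label{cond}
\end{equation}
Then $u_N=0$ and $u_1\cdots u_{N-1}\neq0$. Spiridonov and Zhedanov \cite{SZ} proved that
\begin{equation}
P_N(x)=t^N+t^{-N}-E_N,\qquad E_N=\frac{\sum_\nu a_\nu^N-\sum_{\nu<\nu'<\nu''}(a_\nu a_{\nu'}a_{\nu''})^N}{1-g^N}.
\label{PN}
\end{equation}
The zeros are therefore $x_s=x(z_s)$, where $z_s=rq^s$ and $r^N+r^{-N}=E_N$. Their main result is that, for $E_N\ne\pm2$,
\begin{equation}
w_s={\rm const}\cdot(z_s-z_s^{-1})\,\rho_s(r),\qquad
\rho_s(z)=q^{2s}\prod_{l=0}^{s-1}\prod_{\nu=1}^4\frac{1-a_\nu zq^l}{a_\nu-zq^{l+1}}.
\label{wSZ}
\end{equation}
They gave some regions of positivity, with $M=1$, and posed the problem of finding all of them for the AWP and for the associated AWP of \cite{IR}. The $q$-ultraspherical subfamily is studied in \cite{SZ1}. A sufficient condition of positivity for the $q$-Racah polynomials with $|q|=1$ was given by van Diejen and Stokman \cite{DS}. The later treatments of the root of unity case by Costas-Santos and S\'anchez-Lara \cite{CS}, Castillo \cite{Cas}, and Ismailov and Spiridonov \cite{IS} all assume simple zeros. To our knowledge the positivity problem has remained open.

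In this paper we remove the restriction $E_N\ne\pm2$ (Theorem 1) and solve the positivity problem for every primitive root (Theorem 2). The parameters have to lie on the unit circle, near one of the four quadruples giving the Chebyshev polynomials. The admissible deviations are described by five inequalities which contain neither $M$ nor $N$. Theorems 3, 4 and 5 treat the limiting cases, the associated polynomials and the $q$-Racah truncations.

We fix a square root $p$ of $q$. At a root of unity we take $p^N=-1$, which is always possible. We also use the notation
\[
\kappa=p+p^{-1},\qquad\zeta^\alpha=\exp(\pi i\alpha/N)\quad(\alpha\in\mathbb R).
\]

\section{Orthogonality for double zeros of the $N$th polynomial}

In this section we assume only (\ref{cond}). The idea is to treat $r$ in (\ref{wSZ}) as a free variable $z$. Put $z_s=zq^s$ and
\[
\Lambda_z(f)=\sum_{s=0}^{N-1}W_sf(x(z_s)),\qquad W_s=(z_s-z_s^{-1})\rho_s(z).
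\]
Since $\prod_{l=0}^{N-1}(1-zq^l)=1-z^N$, we have
\begin{equation}
\rho_N(z)-1=\prod_\nu\frac{1-a_\nu^Nz^N}{a_\nu^N-z^N}-1
=\frac{(1-g^N)(1-z^{2N})(1-E_Nz^N+z^{2N})}{\prod_\nu(a_\nu^N-z^N)}.
\label{rhoN}
\end{equation}
Clearing the denominator and taking $z=a$ gives
\begin{equation}
(1-g^N)(1-E_Na^N+a^{2N})=(1-(ab)^N)(1-(ac)^N)(1-(ad)^N).
\label{aN}
\end{equation}
Hence $a_\nu^N\ne r^{\pm N}$ for all $\nu$, and all $\rho_s(z)$ are holomorphic and nonzero near $z=r$.

The definition of $\rho_s$ gives $W_{s+1}A(1/z_{s+1})=W_sA(z_s)$. Consequently the $s$th term of $\Lambda_z(\cD f)$ equals $T_{s+1}-T_s$, where
\[
T_s=W_sA(1/z_s)\,[f(x(z_s))-f(x(z_{s-1}))].
\]
As $T_N=\rho_N(z)T_0$, we obtain for any polynomial $f$
\begin{equation}
\Lambda_z(\cD f)=(\rho_N(z)-1)\,z\Phi(1/z)\,\frac{f(x(z))-f(x(z/q))}{1-qz^{-2}}.
\label{tel}
\end{equation}
The last fraction is a Laurent polynomial in $z$. From (\ref{PN}) we also have
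\begin{equation}
\Lambda_z(P_Nf)=(z^N+z^{-N}-E_N)\,\Lambda_z(f).
\label{ideal}
\end{equation}

Let now $E_N=\pm2$. We choose $r=1$ for $E_N=2$ and $r=1/p$ for $E_N=-2$. The right hand sides of (\ref{tel}) and (\ref{ideal}) then vanish at $z=r$ at least to the second order. So the functional
\[
\Lambda'=z\frac{d}{dz}\Lambda_z\Big|_{z=r}
\]
annihilates all $\cD f$ and all multiples of $P_N$. Since $\lambda_n\ne0$ for $0<n<N$, it annihilates $P_1,\dots,P_{N-1}$ by (\ref{diff}). Therefore $\Lambda'=\Lambda'(1)\cL$.

It remains to see that $\Lambda'\ne0$. The functional $\Lambda'$ is the sum written in (\ref{conf}) below. For $r=1$ the coefficient of $f(2)$ in it equals $2$. For $r=1/p$ we have $x_0=x_1=\kappa$ and $\rho_1(r)=1$, so the coefficient of $f'(\kappa)$ equals $2(p-p^{-1})^2\ne0$. This proves the following theorem.

\medskip
{\bf Theorem 1.} {\it Let (\ref{cond}) hold and $E_N=\pm2$. Put $r=1$ or $r=1/p$, respectively, $z_s=rq^s$ and $x_s=z_s+z_s^{-1}$. The AWP satisfy the orthogonality relation (\ref{ort}) with
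\begin{equation}
\cL(f)=\frac1R\sum_{s=0}^{N-1}\rho_s(r)\Big[(x_s^2-4)f'(x_s)+\big(x_s+(z_s-z_s^{-1})\sigma_s\big)f(x_s)\Big],
\label{conf}
\end{equation}
where
\[
\sigma_s=\sum_{l=0}^{s-1}\sum_{\nu=1}^4\left(\frac{z_{l+1}}{a_\nu-z_{l+1}}-\frac{a_\nu z_l}{1-a_\nu z_l}\right).
\]
The constant $R$ is the value of the sum in (\ref{conf}) at $f=1$, and it never vanishes.}
\medskip

Together with (\ref{wSZ}), this gives $\cL$ for all parameters satisfying (\ref{cond}).

\section{Reality of the recurrence coefficients}

In this section $q$ is any number with $|q|=1$, $q^2\ne1$. We show first that reality of three polynomials already restricts the parameters strongly.

\medskip
{\bf Lemma 1.} {\it Let $q^3\ne1$. If $P_1,P_2,P_3$ are defined and real, and $u_2\ne0$, then $g\ne0$ and the multiset $\{a,b,c,d\}$ is invariant under $z\mapsto1/\bar z$. In particular, $|g|=1$. Conversely, this invariance makes all $b_n,u_n$ real.}
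\medskip

{\it Proof.} We have $\lambda_1\ne0$; put $\theta_n=\im(\lambda_n/\lambda_1)$. For generic $t$ on the unit circle the points $x=x(t)$ and $x_\pm=x(q^{\pm1}t)$ are real and distinct. Consider on real polynomials the functional
\[
\ell_t(f)=\im\frac{A(t)}{\lambda_1}\,[f(x_+)-f(x)]+\im\frac{A(1/t)}{\lambda_1}\,[f(x_-)-f(x)].
\]
By (\ref{diff}), $\ell_t(P_n)=\theta_nP_n(x)$ for $n\le3$. So $\ell_t$ annihilates polynomials of degree at most one, and it is a multiple of the second divided difference $f[x_-,x,x_+]$. The case $n=2$ shows that the factor is $\theta_2P_2(x)$. Since $x_-+x+x_+=(1+q+q^{-1})x$, the case $n=3$ gives the polynomial identity
\[
\theta_2P_2(x)\,[(1+q+q^{-1})x+{\rm const}]=\theta_3P_3(x).
\]
If $\theta_2\ne0$, then $P_2$ divides $P_3$, which contradicts (\ref{rec}) and $u_2\ne0$. Hence $\ell_t=0$, i.e., $A(t)/\lambda_1$ is real on the unit circle.

The function $(1-t^2)(1-qt^2)/(pt^2)$ is real there too. So $t^{-2}\Phi(t)$ is a constant multiple of its complex conjugate, that is, $\prod(1-a_\nu t)=C\prod(t-\bar a_\nu)$ with $C\neq0$. This is the stated invariance. The converse follows from the symmetry of $b_n,u_n$ in the parameters and from the fact that they do not change when $a,b,c,d,q$ are all inverted. $\square$
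\medskip

To study signs we use the form of the coefficients familiar from the representations of the Askey-Wilson algebra \cite{Zh}. For $g\ne0$ choose $G$ with $G^2=g$ and introduce the dual parameters
\begin{equation}
v_0=G/q,\quad v_1=ab/G,\quad v_2=ac/G,\quad v_3=ad/G,\qquad V_l=x(v_l).
\label{dual}
\end{equation}
Put $y_n=Gq^{n-1}$, $Y_n=x(y_n)$, $Z_n=x(py_n)$, and
\[
Q(Y)=\prod_{l=0}^3(Y-V_l),\qquad Q_*(Y)=(Y^2-4)(Y^2-\kappa^2).
\]
Then (see the Appendix)
\begin{equation}
u_n=\frac{Q(Y_n)}{Q_*(Y_n)},\qquad b_n=\frac{DZ_n-\kappa S}{Z_n^2-\kappa^2},\qquad(S\pm D)^2=Q(\mp2),
\label{ub}
\end{equation}
where $S$ and $D$ do not depend on $n$.

We need to know when $Q=Q_*$. For the parameters $(p,-p,q^j,-q^k)$ with $j,k\in\{0,1\}$ and $G=p^{1+j+k}$ one finds
\begin{equation}
(v_0,v_1,v_2,v_3)=(p^{j+k-1},\,-p^{1-j-k},\,p^{j-k},\,-p^{k-j}),
\label{vstar}
\end{equation}
so that $Q=Q_*$. These are the parameters of the four kinds of Chebyshev polynomials \cite{AW}.

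Conversely, let $Q=Q_*$. Changing the sign of $G$ if necessary, we have $v_0=p^{j+k-1}$ for some $j,k\in\{0,1\}$. Permutations of $a,b,c,d$ produce all permutations of $v_1,v_2,v_3$ combined with an even number of inversions. One of these three numbers is $\pm1$, so we can reach (\ref{vstar}). The $v_l$ determine the parameters up to a common sign, because $G=qv_0$ and $a^2=qv_0v_1v_2v_3$. This sign only exchanges $j$ and $k$. Thus
\begin{equation}
Q=Q_*\quad\Longleftrightarrow\quad\{a,b,c,d\}=\{p,-p,q^j,-q^k\}\ \mbox{ for some }j,k\in\{0,1\}.
\label{cheb}
\end{equation}

\section{Positive weight functions of the general Askey-Wilson polynomials}

We return to a primitive $N$th root of unity, with $N\ge4$. The signs of $u_n$ are controlled by an interlacing property. It is similar in spirit to the criterion of Beukers and Heckman for hypergeometric groups \cite{BH}.

Let $y_0=\omega_0\zeta^\tau$, where $\omega_0^{2N}=1$ and $0<|\tau|<1$, and let $Y_n=x(y_0q^n)$. The $2N$ points $(y_0q^n)^{\pm1}$ are the points $\omega\zeta^{\pm\tau}$ with $\omega^N=\omega_0^N$. They cut the unit circle into $2N$ arcs, one centered at each $2N$th root of unity $\omega$. This arc consists of the points $\omega\zeta^t$ with
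\begin{equation}
|t|<|\tau|\quad\mbox{if }\omega^N=\omega_0^N,\qquad|t|<1-|\tau|\quad\mbox{if }\omega^N=-\omega_0^N.
\label{arcs}
\end{equation}
So $Y_0,\dots,Y_{N-1}$ are distinct points of $(-2,2)$, and they cut the real line into $N+1$ open intervals, which we call gaps. Each gap contains exactly one of the numbers $2\cos(\pi l/N)$, $0\le l\le N$. Its intersection with $[-2,2]$ is the image of an arc (\ref{arcs}). The zeros $\pm2,\pm\kappa$ of $Q_*$ lie in four different gaps, which we call {\it special}.

\medskip
{\bf Lemma 2.} {\it Let $Q$ be a real monic quartic with $Q(\pm2)\ge0$. Then $Q(Y_n)/Q_*(Y_n)>0$ for all $n$ if and only if $Q$ has one zero in each special gap. In this case all its zeros belong to $[-2,2]$.}
\medskip

{\it Proof.} Two real monic quartics which do not vanish at the $Y_n$ have the same signs there exactly when, in every gap, their numbers of zeros have the same parity. So each special gap must contain a zero of $Q$, and this exhausts the zeros. The condition $Q(2)\ge0$ shows that the largest zero is at most $2$. Similarly, the smallest is at least $-2$. $\square$
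\medskip

Next we translate the position of the $V_l$ into the original parameters. Two of the numbers $p,-p,q^j,-q^k$ have $N$th power $1$, and the other two have $N$th power $-1$. We call any ordering $(a_*,b_*,c_*,d_*)$ of them with $a_*^N=b_*^N$ a {\it Chebyshev quadruple}. For example, one may take
\[
(p,-p,q^j,-q^k)\ \mbox{ for even }N,\qquad(p,-q^k,q^j,-p)\ \mbox{ for odd }N.
\]
By (\ref{dual}) the dual parameters of a Chebyshev quadruple satisfy
\begin{equation}
(v_0^*)^N=(v_1^*)^N=-(v_2^*)^N=-(v_3^*)^N.
\label{parity}
\end{equation}
The substitution
\begin{equation}
a=a_*\zeta^\alpha,\quad b=b_*\zeta^\beta,\quad c=c_*\zeta^\gamma,\quad d=d_*\zeta^\delta
\label{par}
\end{equation}
with real exponents gives, for a suitable sign of $G$, $v_l=v_l^*\zeta^{t_l}$, where
\begin{equation}
\begin{aligned}
2t_0&=\alpha+\beta+\gamma+\delta,&\qquad2t_1&=\alpha+\beta-\gamma-\delta,\\
2t_2&=\alpha-\beta+\gamma-\delta,&2t_3&=\alpha-\beta-\gamma+\delta.
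\end{aligned}
\label{tl}
\end{equation}
Conversely, suppose that $v_l=\omega_l\zeta^{t_l}$, where the $t_l$ are real and the $x(\omega_l)$ are $\pm2,\pm\kappa$ in some order. Define the exponents by (\ref{tl}). The numbers $a\zeta^{-\alpha},\dots,d\zeta^{-\delta}$ have the dual parameters $\omega_l$, so (\ref{cheb}) applies to them. Hence, after a permutation, the parameters have the form (\ref{par}) with $v_l^*=\omega_l$. The permutation only permutes and inverts the $v_l$ and $\omega_l$ with $l\ge1$.

Suppose now that (\ref{cond}) holds and the system is positive. By Lemma 1, $|g|=1$. Also $y_0^{2N}=g^N\neq1$, so the above description of the gaps applies. By (\ref{ub}) the monic quartic $Q$ is real at the $N\ge4$ points $Y_n$, and so it is real. The $b_n$ are real and the real sequence $Z_n$ is not constant. Hence $S$ and $D$ are real, and $Q(\pm2)\ge0$.

We have $V_0=Y_0$, while $V_1,V_2,V_3$ differ from all $Y_n$ by (\ref{cond}). Move $V_0$ slightly into one of the two gaps adjacent to $Y_0$, choosing the side on which $Q(Y_0)/Q_*(Y_0)$ becomes positive. This does not change the signs of $Q$ at $\pm2$ or at the other $Y_n$. Lemma 2 now gives
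\begin{equation}
\begin{array}{l}
V_1,V_2,V_3\mbox{ lie in }[-2,2]\mbox{ and in three different special gaps,}\\
\mbox{and }Y_0\mbox{ is an endpoint of the fourth special gap.}
\end{array}
\label{gap}
\end{equation}
Conversely, assume $|g|=1$, $g^N\neq1$ and (\ref{gap}). Then $Q(\pm2)\ge0$, so $S,D$ and all $b_n$ are real. Moving $V_0$ into the fourth gap and using Lemma 2, we get $u_1,\dots,u_{N-1}>0$.

Property (\ref{gap}) says that $v_l=\omega_l\zeta^{t_l}$ as above, where $y_0=v_0$, $\tau=t_0$, and $t_1,t_2,t_3$ obey (\ref{arcs}). In view of (\ref{parity}), it is equivalent to (\ref{par}) with
\[
|t_1|<|t_0|,\qquad|t_2|<1-|t_0|,\qquad|t_3|<1-|t_0|.
\]
Here $t_0^2-t_1^2=(\alpha+\beta)(\gamma+\delta)$, and the numbers $t_0\pm t_2$, $t_0\pm t_3$ are $\alpha+\gamma$, $\beta+\delta$, $\alpha+\delta$, $\beta+\gamma$. These inequalities also imply (\ref{cond}). Indeed, $(ac)^N=-e^{\pi i(\alpha+\gamma)}\ne1$, and likewise for $ad,bc,bd$. The numbers $\alpha+\beta$, $\gamma+\delta$ and their sum are nonzero and less than $2$ in modulus, which settles $ab$, $cd$ and $g$. We have obtained our main result.

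\medskip
{\bf Theorem 2.} {\it Let $q$ be any primitive $N$th root of unity, $N\ge4$. Complex parameters $a,b,c,d$ satisfy (\ref{cond}) and give a positive system if and only if, after a permutation,
\[
(a,b,c,d)=\big(a_*e^{\pi i\alpha/N},\ b_*e^{\pi i\beta/N},\ c_*e^{\pi i\gamma/N},\ d_*e^{\pi i\delta/N}\big),
\]
where $(a_*,b_*,c_*,d_*)$ is a Chebyshev quadruple and the real exponents satisfy}
\begin{equation}
(\alpha+\beta)(\gamma+\delta)>0,\qquad|\alpha+\gamma|,\ |\alpha+\delta|,\ |\beta+\gamma|,\ |\beta+\delta|<1.
\label{poly}
\end{equation}

{\it Comments.} The region (\ref{poly}) consists of two convex polytopes, one for each sign of $\alpha+\beta$. There are four choices of $(j,k)$, which gives eight polytopes in all.

The bound $N\ge4$ cannot be lowered. For $N=3$ the identity $P_3=x^3-3x-E_3$ determines $b_2$ and $u_2$. Positivity then means that $b_0,b_1$ are real and
\[
0<u_1<3-b_0^2-b_0b_1-b_1^2.
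\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the parameters. For each fixed $g$ with $g^3\ne1$ the map $(e_1,e_2,e_3)\mapsto(b_0,b_1,u_1)$ is a bijection of $\mathbb C^3$ (see the Appendix). So every such triple $(b_0,b_1,u_1)$ occurs exactly once for every such complex $g$. For $N=2$ one has $b_1=-b_0$, and the only conditions are $b_0\in\mathbb R$, $u_1>0$.

\section{Symmetric and continuous $q$-Jacobi polynomials}

Consider the symmetric family $c=-a$, $b=-d$. Two of the numbers $V_1,V_2,V_3$ are then $2$ and $-2$. In the parametrization of Theorem 2 the corresponding $t_l$ vanish and $x(v_0^*)=\pm\kappa$, so that $j=k$. It follows that opposite members of the Chebyshev quadruple carry equal exponents. Hence, for $N\ge4$ and under (\ref{cond}), the positive symmetric systems are exactly those with
\[
\{a,b,c,d\}=\{\pm p\zeta^\alpha,\ \pm q^j\zeta^\gamma\},\qquad j\in\{0,1\},
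\]
where
\[
\begin{array}{ll}
|\alpha|,|\gamma|<1/2,\quad\alpha+\gamma\ne0&\mbox{for odd }N,\\[1mm]
\alpha\gamma>0,\quad|\alpha+\gamma|<1&\mbox{for even }N.
\end{array}
\]
For odd $N$ and $M=1$ these are the two regions of \cite[Section 4]{SZ}, less the lines on which (\ref{cond}) fails. The cases of even $N$ and of $M\ne1$ were left open there.

The continuous $q$-Jacobi polynomials have the parameters $a,ap,c,cp$. Take $a=p^j\zeta^\alpha$ and $c=-p^k\zeta^\gamma$ with $j,k\in\{0,1\}$. Then (\ref{poly}) becomes $|\alpha|,|\gamma|<1/2$, $\alpha+\gamma\ne0$. For $M=1$ these four squares make up the square of \cite[Theorem 3]{SZ}, again less the lines on which (\ref{cond}) fails. Theorem 2 shows that they give positive weights for every $M$.

\section{Positivity in the limiting cases}

For $g^N=1$ the coefficients (\ref{aw}) have vanishing denominators, but they may have finite limits. The $q$-Legendre weight of \cite{SZ} arises in this way. We show that a limit of nonpositive complex systems cannot produce anything new.

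Let $N\ge4$. Take a sequence of parameters satisfying (\ref{cond}) for which $b_0,\dots,b_{N-1}$ and $u_1,\dots,u_{N-1}$ converge to the coefficients of a positive system. The limit of (\ref{PN}) has $N$ simple real zeros. They are therefore $x(z_s)$, $z_s=rq^s$, with $|r|=1$ and $r^{2N}\ne1$. By (\ref{ws}) the weights converge to positive numbers $w_s$.

For the members of the sequence, (\ref{wSZ}) gives
\begin{equation}
\frac{w_{s+1}}{z_{s+1}-z_{s+1}^{-1}}\,F\Big(\frac1{pz_s}\Big)=\frac{w_s}{z_s-z_s^{-1}}\,F(pz_s),\qquad s\in\mathbb Z/N\mathbb Z,
\label{pear}
\end{equation}
where $F(y)=y^{-2}\Phi(y/p)$. These equations are linear and homogeneous in the five coefficients of $F$, so the limiting equations also have a nonzero solution. Write $pz_s=e^{i\theta_s}$ and $\pi_s=w_s/\im z_s$, and regard $F$ as a trigonometric polynomial of degree at most two. The limiting equations are $\pi_{s+1}F(-\theta_s)=\pi_sF(\theta_s)$. Their coefficients are real, so we may take $F$ real.

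We first replace $F$ by a real trigonometric polynomial $\tilde F$ of degree at most two with three properties:
\begin{itemize}
\item $\tilde F(\pm\theta_s)\ne0$ for all $s$;
\item the ratios $R_s=\tilde F(\theta_s)/\tilde F(-\theta_s)$ are as close as we wish to $\pi_{s+1}/\pi_s$;
\item $\prod_sR_s=1$.
\end{itemize}
If $F$ does not vanish at the $\theta_s$, take $\tilde F=F$. Otherwise note that the $2N$ angles $\pm\theta_s$ are distinct, and that $F(\theta_s)=0$ exactly when $F(-\theta_s)=0$. So this happens for one or two values of $s$. For these $s$ prescribe $H(\theta_s)=\pi_{s+1}$, $H(-\theta_s)=\pi_s$, and multiply one of the values $H(\theta_s)$ by a real factor $\chi$. There is a real interpolating trigonometric polynomial $H$ of degree at most two which is affine in $\chi$. For $\tilde F=F+\varepsilon H$ we get $\prod R_s=\chi(1+O(\varepsilon))$, uniformly for $\chi$ near $1$. By continuity some $\chi=1+O(\varepsilon)$ makes the product equal to $1$.

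Now $\tilde F(\theta)\tilde F(-\theta)$ is a polynomial in $Y=2\cos\theta$ which is nonnegative at $Y=\pm2$. At $Y=2\cos\theta_s$ it has the sign of
\[
4\im z_s\im z_{s+1}=\kappa^2-4\cos^2\theta_s.
\]
Each of the three intervals into which $\pm\kappa$ divide $(-2,2)$ contains a point $2\cos\theta_s$. So this polynomial has four distinct zeros in $[-2,2]$. Consequently $\tilde F$ has four distinct zeros on the circle, and it is proportional to $y^{-2}\prod(1-\tilde a_\nu y/p)$ with $\tilde a_\nu=e^{i\phi_\nu}$.

The condition $\prod R_s=1$ means $\rho_N(r)=1$ for these parameters. With $r^N=e^{i\Theta}$, it reads locally
\[
\sum_\nu\psi(\phi_\nu)=0,\qquad\psi(\phi)=\log\left|\frac{1-e^{i(N\phi+\Theta)}}{e^{iN\phi}-e^{i\Theta}}\right|,\qquad\psi'(\phi)=\frac{N\sin\Theta}{\cos N\phi-\cos\Theta}.
\]
The derivative $\psi'$ is nonzero and is not constant on any interval. So this is a smooth hypersurface, and $\sum\phi_\nu$ is not constant on any open part of it. A small displacement along it gives $\tilde g^N\ne1$.

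Then (\ref{rhoN}) shows that $E_N=r^N+r^{-N}$ for the new parameters. The inequalities $\tilde F(\pm\theta_s)\ne0$ mean $\tilde a_\nu^N\ne r^{\pm N}$, so (\ref{aN}) gives (\ref{cond}). The new system has the same zeros $x(z_s)$. By (\ref{pear}) its weights are close to the $w_s$, and hence positive. Since the recurrence coefficients depend continuously on the weights, we can state the following theorem.

\medskip
{\bf Theorem 3.} {\it Let $N\ge4$. Suppose that the recurrence coefficients of a positive system on $N$ points are limits of the coefficients (\ref{aw}) along a sequence of complex parameters satisfying (\ref{cond}). The parameters need not converge or be bounded. Then these coefficients are also limits along a sequence of parameters from the polytopes of Theorem 2.}

\section{Positivity for the associated Askey-Wilson polynomials}

The associated AWP \cite{IR} are obtained on replacing $q^n$ by $\mu q^n$ in (\ref{aw}). At a root of unity their coefficients are $N$-periodic, and the denominators do not vanish if $(g\mu^2)^N\ne1$. For $g\mu\ne0$ the formulas (\ref{ub}) remain valid with $y_n=G\mu q^{n-1}$. The difference equation is no longer available, and we use the following fact in place of Lemma 1.

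\medskip
{\bf Lemma 3.} {\it Let $N\ge5$, $|z|\ne0,1$ and $X_n=x(zq^n)$. If the numbers $c_n=(C_1X_n+C_0)/(X_n^2-\kappa^2)$ are real for all $n$, then $C_0=C_1=0$.}
\medskip

{\it Proof.} Put $d_n=zq^n/p-p/(zq^n)$. Then $X_n^2-\kappa^2=d_nd_{n+1}$ and $X_{n+1}-X_n=(p-p^{-1})d_{n+1}$. Hence $c_nd_n-c_{n+1}d_{n+2}$ does not depend on $n$. Since $c_n$ is real, the same holds with $\bar d_n$ in place of $d_n$. For $|z|\ne1$ the sequence $q^n$ is a linear combination of $d_n$ and $\bar d_n$. Therefore
\[
c_n-q^2c_{n+1}=Cq^{-n},\qquad c_n-q^{-2}c_{n+1}=\bar Cq^n
\]
with a constant $C$. As $q^4\ne1$, subtraction gives $c_n=Bq^n+\bar Bq^{-n}$. Substituting this into the first equation, we find $B(1-q^3)=0$. So $c_n\equiv0$, and $C_0=C_1=0$. $\square$
\medskip

Let $N\ge5$, and let all $b_n$ be real and all $u_n$ positive. For $\mu=0$ we have $u_n=1$, $b_n=0$. Assume from now on that $\mu\neq0$.

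The case $g=0$ is impossible. Indeed, (\ref{bsym}) then expresses $b_n$ as a combination of $q^n$ and $q^{2n}$. The sequences $1,q^{\pm n},q^{\pm2n}$ are linearly independent, so reality forces $e_1=e_3=0$. Then $u_n=(1-\mu q^n)(1-e_2\mu q^{n-1})$, and for the same reason this cannot be real for all $n$.

If $g\ne0$ and $|g\mu^2|\ne1$, Lemma 3 applied to $b_n$ gives $S=D=0$. Thus $Q(\pm2)=0$, and $u_n-1$ also has the form considered in Lemma 3. So again $u_n=1$, $b_n=0$.

Finally, let $|g\mu^2|=1$. As in Section 4, $Q$ is real and $Q(\pm2)\ge0$. By Lemma 2 the $V_l$ lie in $[-2,2]$, one in each special gap. Conversely, this position of the $V_l$ makes all $u_n$ positive and, by (\ref{ub}), all $b_n$ real. After a permutation the parameters therefore have the form (\ref{par}). Write $y_0=\mu v_0=v_0^*q^l\zeta^\tau$ with an integer $l$ and $0<|\tau|<1$. By (\ref{arcs}) and (\ref{parity}) the condition on the $V_l$ is
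\[
|t_0|,|t_1|<|\tau|,\qquad|t_2|,|t_3|<1-|\tau|.
\]
Using (\ref{tl}) we arrive at the following theorem.

\medskip
{\bf Theorem 4.} {\it Let $q$ be any primitive $N$th root of unity, $N\ge5$, and $(g\mu^2)^N\ne1$. The associated AWP have a positive orthogonality measure on the real line if and only if either $u_n\equiv1$, $b_n\equiv0$, or after a permutation the parameters have the form (\ref{par}) and
\[
\mu=q^l\zeta^{\tau-(\alpha+\beta+\gamma+\delta)/2},\qquad l\in\mathbb Z,\quad\tau\in\mathbb R,
\]
where}
\begin{equation}
|\alpha+\beta|+|\gamma+\delta|<2|\tau|<2-|\alpha-\beta|-|\gamma-\delta|.
\end{equation}

The polytopes of Theorem 2 lie on the boundary of this region, at $\mu=1$.

\section{Positivity for the $q$-Racah polynomials}

It remains to consider the case when a product of two parameters is a power of $q$. The AWP then truncate to the $q$-Racah polynomials \cite{AW0}. Here $q$ need not be a root of unity. Let $m\ge3$ and
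\begin{equation}
\begin{gathered}
|q|=1,\qquad q^3\ne1,\qquad q^n\ne1\quad(0<n<m),\\
ab=q^{1-m},\qquad gq^l\ne1\quad(0\le l\le2m-2).
\end{gathered}
\label{rac}
\end{equation}
Positivity now refers to $b_0,\dots,b_{m-1}$ and $u_1,\dots,u_{m-1}$. The zeros of $P_m$ are $x(aq^s)$, $0\le s<m$. This is classical for generic $q$, and it extends to (\ref{rac}) by continuity.

For a positive system these zeros are real. Since $q$ is not real, this forces $|a|=1$, and then $|b|=1$. By Lemma 1, either $|c|=|d|=1$ or $d=1/\bar c$. Conversely, these conditions make all coefficients real.

Under these conditions $Y_1,\dots,Y_{m-1}$ are distinct points of $(-2,2)$, because $y_ny_{n'}=gq^{n+n'-2}\ne1$. Formula (\ref{ub}) takes the form
\[
u_n=K_n(Y_n-V_2)(Y_n-V_3),
\]
\[
K_n=\frac{gq^{2n-2}(1-q^n)(1-q^{n-m})(1-gq^{n-2})(1-gq^{n+m-2})}{(1-gq^{2n-3})(1-gq^{2n-2})^2(1-gq^{2n-1})},
\]
with the factor $1-g/q$ cancelled in $K_1$. The numbers $K_n$ are real and nonzero, and they depend only on $q,m,g$. If $|c|=|d|=1$, then $V_2,V_3\in[-2,2]$. If $d=1/\bar c$ and $|c|\ne1$, then $V_3=\bar V_2\notin[-2,2]$, so that $(Y_n-V_2)(Y_n-V_3)>0$. This gives the following criterion.

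\medskip
{\bf Theorem 5.} {\it Under (\ref{rac}) the system is positive if and only if $|a|=|b|=1$ and one of the following holds:

(i) $d=1/\bar c$, $|c|\ne1$, and $K_1,\dots,K_{m-1}>0$;

(ii) $|c|=|d|=1$ and, for $0<n<m$, the point $Y_n$ lies strictly between $V_2$ and $V_3$ when $K_n<0$, and outside the closed interval joining them when $K_n>0$.}
\medskip

{\it Comments.} The numbers $G,v_2,v_3$ can be chosen independently. So for a given $g$ with $|g|=1$, positive systems exist exactly when the points $Y_n$ with $K_n<0$, if there are any, are consecutive among all the $Y_n$ on the real line. Unlike Theorem 2, this describes the region separately for each $g$; we have not reduced it to a fixed list of polytopes. We have also not treated $|q|\ne1$, or the associated polynomials with $N\le4$.

\section{Appendix}

Here we derive the formulas for the recurrence coefficients used above. We include the parameter $\mu$; the ordinary AWP correspond to $\mu=1$. Put $z=py_n$ and
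\[
H(z)=\frac{\prod_{l=0}^3(1-pv_lz)}{a(1-z^2)(1-qz^2)}.
\]
Using $v_0v_1v_2v_3=a^2/q$, one finds $\eta_n=H(z)$ and $\xi_n=H(1/z)$. With $y=y_n$ and $Y=Y_n$ we then have
\[
u_n=\frac{\prod_l(1-v_ly)(1-y/v_l)}{(1-y^2)^2(1-qy^2)(1-y^2/q)}.
\]
The numerator is $y^4Q(Y)$ and the denominator is $y^4Q_*(Y)$, which gives the first formula in (\ref{ub}).

The function $b_n=a+a^{-1}-H(z)-H(1/z)$ is invariant under $z\mapsto1/z$, so it is rational in $Z=x(z)$. It vanishes at $z=0$. It has no poles at $z=\pm1$, since the invariance would make their order even. Its only poles are thus simple ones at $Z=\pm\kappa$. Comparing the residues at $z=\pm1/p$ gives the second formula in (\ref{ub}), with
\[
S\pm D=\frac pa\prod_{l=0}^3(1\pm v_l).
\]
Squaring this gives the third formula.

Expanding the products, we get $S=e_1/p+pe_3/g$ and $D=(qe_1+e_3)/(pG)$. Hence, with $\chi=\mu q^{n-1}$,
\begin{equation}
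b_n=\chi\,\frac{(1+gq\chi^2)(qe_1+e_3)-(1+q)\chi(ge_1+qe_3)}{(1-g\chi^2)(1-gq^2\chi^2)}.
\label{bsym}
\end{equation}
This form remains valid for $g=0$.

For $\mu=1$ one has $b_0=(e_1-e_3)/(1-g)$, while $b_1=(1-q^2)e_1/(1-gq^2)$ when $e_1=e_3$. So, for fixed $g$ and $q^2\ne1$, the linear map $(e_1,e_3)\mapsto(b_0,b_1)$ is invertible. Finally,
\[
u_1=\frac{(1-q)\prod_{\nu<\nu'}(1-a_\nu a_{\nu'})}{(1-g)^2(1-gq)}
=\frac{1-q}{1-gq}\left(1+g-e_2+\frac{(e_1-e_3)(e_3-ge_1)}{(1-g)^2}\right)
\]
is a nonconstant affine function of $e_2$. This proves the bijectivity used after Theorem 2.

\end{document}
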